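\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Janson's inequality and dependency graphs]{Janson's inequality fails for
dependency graphs: the sharp first order correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Janson's bound $e^{-\mu+\Delta}$ on the probability that none of a
family of events occurs does not extend to general dependency graphs, however
small the neighborhood parameter $\delta>0$ is. The best factor that can replace
$e^{2\delta}$ in the Suen--Janson bound $\exp(-\mu+\Delta e^{2\delta})$ is
$1+\delta/2+O(\delta^2)$.
\end{abstract}

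\maketitle

\section{Introduction and main theorem}

Let $(A_i)_{i\in V}$ be a finite family of events, and write
$$
p_i:=\PP(A_i),\qquad p_{ij}:=\PP(A_i\cap A_j),\qquad \mu:=\sum_{i\in V}p_i,
\qquad P_0:=\PP(\text{no $A_i$ occurs}).
$$
If the events are independent, then $1-x\leq e^{-x}$ gives
\begin{equation}\label{indep}
P_0\leq e^{-\mu}.
\end{equation}
If no independence is available, then Bonferroni's inequality still gives
\begin{equation}\label{bonf}
P_0\leq 1-\mu+\sum_{\{i,j\}}p_{ij}\leq \exp\Big(-\mu+\sum_{\{i,j\}}p_{ij}\Big),
\end{equation}
the sums being over all unordered pairs of distinct indices.

The situations between these two are described by a \emph{dependency graph}.
This is a graph $G$ on $V$ with the following property: whenever
$J,K\subset V$ are disjoint and no edge joins $J$ to $K$, the $\sigma$-algebras
generated by $(A_i)_{i\in J}$ and by $(A_i)_{i\in K}$ are independent. We denote
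the set of neighbors of $i$ by $N(i)$. For an edge $e=ij$ we write $p_e:=p_{ij}$
and $N(e):=N(i)\cup N(j)$, so that $N(e)$ contains $i$ and $j$. We put
$$
\Delta:=\sum_{e\text{ edge of }G}p_e\,,
$$
and throughout, $\delta$ is a number such that
\begin{equation}\label{delta}
\sum_{j\in N(i)}p_j\leq\delta\qquad\text{for all }i\in V.
\end{equation}
The bounds \eqref{indep} and \eqref{bonf} are the cases of the empty graph and
the complete graph in the inequality
\begin{equation}\label{janson}
P_0\leq e^{-\mu+\Delta}.
\end{equation}
This is \emph{Janson's inequality} \cite{JLR}. It is valid when each $A_i$ is
the event that a random set, whose elements are chosen independently, contains a
prescribed set, and $G$ joins two indices when the prescribed sets meet. For an
arbitrary dependency graph one has instead Suen's inequality \cite{Su}, in the
form given to it by Janson \cite{J2}:
\begin{equation}\label{suen}
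P_0\leq \exp\big(-\mu+\Delta e^{2\delta}\big).
\end{equation}

{\em Is the factor $e^{2\delta}$ needed, or does \eqref{janson} hold for every
dependency graph?} The question goes back to Janson's comparison of the two
inequalities in \cite[Section~8]{J2}. We show that a correction is needed, and
we determine it to first order in $\delta$. It comes from the induced
$4$-cycles of $G$. Call two edges \emph{opposite} if they are opposite sides of
such a cycle, and define
\begin{equation}\label{Qdef}
\boxed{\ Q:=\sum_{\{e,f\}\text{ opposite}}p_e\,p_f\,,\ }
\end{equation}
where each unordered pair is counted once.

\begin{theorem}[Main Theorem]\label{main}
{\rm (a)} For every finite family of events with a dependency graph satisfying
\eqref{delta} with $\delta\leq 1/10$,
\begin{equation}\label{mainin}
\boxed{\ P_0\leq\exp\Big(-\mu+\Delta+\min\big\{Q,\tfrac12\delta\Delta\big\}
+10\,\delta^2\Delta\Big).\ }
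\end{equation}

{\rm (b)} For every $\delta\in(0,1)$ and every $n\geq2$ there are $2n$ events,
each of probability $\delta/n$, with a dependency graph satisfying
\eqref{delta}, such that
\begin{equation}\label{exdata}
\mu=2\delta,\qquad \Delta=\delta\Big(1-\delta+\frac{\delta}{n}\Big),
\qquad P_0=1-\delta.
\end{equation}
\end{theorem}

With $\delta=1/2$ and $n=5$, part (b) provides ten events with $\mu=1$,
$\Delta=3/10$ and
$$
P_0=\tfrac12>e^{-7/10}=0.4965\ldots\,.
$$
Thus \eqref{janson} is false for general dependency graphs. To measure the
failure, let $\kappa(\delta)$ be the smallest constant such that
$$
P_0\leq\exp\big(-\mu+\kappa(\delta)\Delta\big)
$$
for all families with a dependency graph satisfying \eqref{delta}. This is a
non-decreasing function of $\delta$, and \eqref{suen} says that
$\kappa(\delta)\leq e^{2\delta}$.

\begin{corollary}[The Optimal Factor]\label{cor}
For $0<\delta\leq1/10$,
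\begin{equation}\label{kappa}
\boxed{\ 1+\frac\delta2\ <\ \kappa(\delta)\ \leq\ 1+\frac\delta2+10\,\delta^2.\ }
\end{equation}
In particular, $\kappa(\delta)>1$ for all $\delta>0$. For $\delta\geq1/2$ one has
$\kappa(\delta)\geq4(1-\ln2)=1.227\ldots\,$.
\end{corollary}

\begin{remark}
Passing to $k$ independent copies of a family multiplies $\mu$, $\Delta$ and
$\ln P_0$ by $k$, and leaves $\delta$ unchanged. Hence, for every $\delta>0$,
the ratio $P_0/e^{-\mu+\Delta}$ can be exponentially large in $\mu$. On the
other hand, if $G$ has no induced $4$-cycle, then $Q=0$, and \eqref{mainin}
contains no correction of first order in $\delta$.
\end{remark}

Part (a) is proved in Section~\ref{secproof}. Part (b) and the corollary are
proved in Section~\ref{secsharp}. There we also prove an upper counterpart to
Shearer's lower bound on $P_0$, in which the examples give equality.

\section{Proof of Theorem~\ref{main}(a)}\label{secproof}

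The obvious attempt is to prove \eqref{mainin} by adding one event at a time.
We shall do this for a stronger inequality, which keeps all the terms of second
order, including the favorable ones. These terms are discarded only in the last
step.

\begin{proof}
\emph{Step 1: A reduction.} An isolated vertex $i$ contributes the factor
$1-p_i\leq e^{-p_i}$ to $P_0$, so we may remove all isolated vertices. Every
remaining vertex is a neighbor of some other vertex, and hence has
$p_i\leq\delta$.

Suppose next that $\sum_{j\in N(i)}p_{ij}>p_i$ for some $i$. Deleting $i$ does
not decrease $P_0$, and it does not increase any of $-\mu+\Delta$, $\Delta$ and
$Q$. The induced subgraph is a dependency graph for the remaining events, and
it still satisfies \eqref{delta}. By repeating this, we may assume that
\begin{equation}\label{red}
\sum_{j\in N(i)}p_{ij}\leq p_i\leq\delta\qquad\text{for all }i\in V.
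\end{equation}
Every edge $f$ opposite to $e=ij$ has an endpoint in $N(i)$. By \eqref{red} and
\eqref{delta}, the sum of $p_f$ over these edges is at most $\delta$. Therefore
$Q\leq\delta\Delta/2$, and it is enough to prove, under the assumption
\eqref{red}, that
\begin{equation}\label{goal}
P_0\leq\exp\big(-\mu+\Delta+Q+10\,\delta^2\Delta\big).
\end{equation}

For $C,U\subset V$ we put
$$
m_C(U):=\sum_{k\in C\cap U}p_k,\qquad
d_C(U):=\sum_{e\subset C,\ e\cap U\neq\emptyset}p_e,\qquad
a_C(U):=m_C(U)-d_C(U),
$$
where $e$ always denotes an edge of $G$. By \eqref{red},
\begin{equation}\label{abound}
0\leq a_C(U)\leq m_C(U).
\end{equation}

\medskip
\emph{Step 2: A recursion with non-negative coefficients.} For $B\subset V$ let
$E(B)$ be the event that no $A_k$ with $k\in B$ occurs, and let
$Z(B):=\PP(E(B))$. The function $Z$ is non-increasing under inclusion, with
$Z(\emptyset)=1$ and $Z(V)=P_0$.

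Let $i\in B$ and $C:=B\setminus\{i\}$. Here and below, $\sum_j$ denotes the sum
over $j\in C\cap N(i)$. We have $Z(C)-Z(B)=\PP(A_i\cap E(C))$, and
$$
A_i\cap E(C\setminus N(i))\ \subset\ \big(A_i\cap E(C)\big)\ \cup
\bigcup_{j\in C\cap N(i)}\big(A_i\cap A_j\cap E(C\setminus N(ij))\big).
$$
The event $A_i$ is independent of $E(C\setminus N(i))$, and $A_i\cap A_j$ is
independent of $E(C\setminus N(ij))$. It follows that
\begin{equation}\label{rec}
Z(B)\leq Z(C)-p_i\,Z(C\setminus N(i))+\sum_j p_{ij}\,Z(C\setminus N(ij)).
\end{equation}

To deal with the negative term, we claim that for every $U\subset V$,
\begin{equation}\label{lower}
Z(C\setminus U)\geq\big(1+m_C(U)\big)Z(C)
-\sum_{e\subset C,\ e\cap U\neq\emptyset}p_e\,Z\big(C\setminus(U\cup N(e))\big).
\end{equation}
Indeed, list $C\cap U$ as $k_1,\dots,k_t$, and let
$C_r:=C\setminus\{k_1,\dots,k_r\}$. By \eqref{rec} and the monotonicity of $Z$,
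\begin{align*}
Z(C_r)-Z(C_{r-1})
&\geq p_{k_r}Z(C_r\setminus N(k_r))
-\sum_{l\in C_r\cap N(k_r)}p_{k_rl}\,Z(C_r\setminus N(k_rl))\\
&\geq p_{k_r}Z(C)
-\sum_{l\in C_r\cap N(k_r)}p_{k_rl}\,Z\big(C\setminus(U\cup N(k_rl))\big).
\end{align*}
When we sum over $r$, each edge in $C$ that meets $U$ occurs exactly once. This
gives \eqref{lower}.

Inserting \eqref{lower} with $U=N(i)$ into \eqref{rec}, we obtain
\begin{align}\label{posrec}
Z(B)\leq{}&\big(1-p_i-p_i\,m_C(N(i))\big)Z(C)
+\sum_jp_{ij}\,Z(C\setminus N(ij))\nonumber\\
&+p_i\sum_{e\subset C,\ e\cap N(i)\neq\emptyset}
p_e\,Z\big(C\setminus(N(i)\cup N(e))\big).
\end{align}
The first coefficient is at least $1-\delta-\delta^2>0$. Thus upper bounds on
$Z$ for smaller sets can be substituted into every term on the right.

\medskip
\emph{Step 3: The comparison function.} Let $\cP(B)$ consist of the singletons
and the edges contained in $B$. We give them the weights $w_{\{k\}}:=p_k$ and
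$w_e:=-p_e$. We say that $\gamma$ and $\gamma'$ \emph{touch}, and write
$\gamma\bowtie\gamma'$, if they intersect or if some edge of $G$ joins them.
Define
\begin{equation}\label{Fdef}
F(B):=\sum_{\gamma\in\cP(B)}w_\gamma
+\frac12\sum_{\substack{\gamma,\gamma'\in\cP(B)\\ \gamma\bowtie\gamma'}}
w_\gamma w_{\gamma'}
-5\delta\sum_{e\subset B}p_e\,m_B(N(e)).
\end{equation}
The middle sum is over ordered pairs, and it includes the diagonal.

With $B=C\cup\{i\}$ as in Step 2, we abbreviate
$$
b:=p_i-\sum_jp_{ij},\qquad a:=a_C(N(i)),\qquad d:=d_C(N(i)),
$$
and, for $j\in C\cap N(i)$,
$$
a_j:=a_C(N(ij)),\qquad m_j:=m_C(N(ij)).
$$
By \eqref{delta}, \eqref{red} and \eqref{abound},
\begin{equation}\label{sizes}
0\leq b\leq p_i\leq\delta,\qquad 0\leq a\leq\delta,\qquad
0\leq a_j\leq m_j\leq2\delta.
\end{equation}
The members of $\cP(B)\setminus\cP(C)$ are $\{i\}$ and the edges $ij$. They all
touch each other, and their weights add up to $b$. A member of $\cP(C)$ touches
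$\{i\}$ exactly when it meets $N(i)$, and it touches $ij$ exactly when it meets
$N(ij)$. Finally, an edge $e\subset C$ has $i\in N(e)$ exactly when it meets
$N(i)$. Consequently,
\begin{equation}\label{incr}
F(B)-F(C)=b+\frac{b^2}2+p_ia-\sum_jp_{ij}a_j
-5\delta\Big(p_id+\sum_jp_{ij}(m_j+p_i)\Big).
\end{equation}
In particular, $F(B)-F(C)\leq b+\frac32\delta p_i$. We apply this while removing
the points of $C\cap U$ from a set $C$ one by one. The successive values of $b$
add up to $a_C(U)$, and so, for all $C,U\subset V$,
\begin{equation}\label{Flip}
F(C)-F(C\setminus U)\leq a_C(U)+\tfrac32\delta\,m_C(U).
\end{equation}

\medskip
\emph{Step 4: The induction.} We show by induction on $|B|$ that
\begin{equation}\label{claim}
Z(B)\leq e^{-F(B)}.
\end{equation}
Both sides equal $1$ for $B=\emptyset$. Let $B=C\cup\{i\}$ with $i\notin C$. By
the induction hypothesis and \eqref{Flip},
\begin{equation}\label{hyp}
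e^{F(C)}Z(C\setminus U)\leq\exp\big(a_C(U)+\tfrac32\delta\,m_C(U)\big)
\qquad\text{for all }U\subset V.
\end{equation}

We need this for $U=\emptyset$ and for two other kinds of sets. If
$U=N(i)\cup N(e)$, then $m_C(U)\leq3\delta$, and since $\delta\leq1/10$, the
exponent in \eqref{hyp} is at most $3.45\,\delta$. By convexity and
$e^{0.345}<1.45$, the right side of \eqref{hyp} is at most $1+\frac92\delta$.

If $U=N(ij)$, then the exponent is
$s:=a_j+\frac32\delta m_j\leq1.15\,m_j\leq0.23$. In this range
$e^s\leq1+s+0.55\,s^2$, and
$$
0.55\,s^2\leq0.55\cdot(1.15)^2\cdot2\delta\,m_j\leq\tfrac32\delta\,m_j.
$$
Hence the right side of \eqref{hyp} is at most $1+a_j+3\delta m_j$.

We insert these bounds into \eqref{posrec} and use $m_C(N(i))=a+d$. The result
is
\begin{equation}\label{step}
e^{F(C)}Z(B)\leq1-b-p_ia+R,\qquad
R:=\tfrac92\delta\,p_id+\sum_jp_{ij}(a_j+3\delta m_j).
\end{equation}
By \eqref{sizes} we have $(1-b)^{-1}\leq1+\frac{10}9\delta\leq\frac{10}9$ and
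$a_j+3\delta m_j\leq1.3\,m_j$. Since $3+\frac{13}9<5$, this gives
$$
\frac R{1-b}\leq5\delta\,p_id+\sum_jp_{ij}(a_j+5\delta m_j).
$$
Using $1-b\leq e^{-b-b^2/2}$ and $p_ia\geq0$, we conclude from \eqref{step} that
\begin{align*}
e^{F(C)}Z(B)&\leq(1-b)\Big(1-p_ia+\frac R{1-b}\Big)\\
&\leq\exp\Big(-b-\frac{b^2}2-p_ia+\sum_jp_{ij}a_j
+5\delta\Big(p_id+\sum_jp_{ij}m_j\Big)\Big).
\end{align*}
By \eqref{incr}, the last expression is at most $e^{F(C)-F(B)}$. This proves
\eqref{claim}.

\medskip
\emph{Step 5: The quadratic term.} It remains to bound $F(V)$ from below. For
$B=V$, the first sum in \eqref{Fdef} equals $\mu-\Delta$, and the last term is at
least $-10\delta^2\Delta$. Thus \eqref{goal} will follow from
\begin{equation}\label{quad}
\frac12\sum_{\gamma\bowtie\gamma'}w_\gamma w_{\gamma'}\geq-Q.
\end{equation}
Put $\lambda_e:=p_e$ and $\lambda_{\{k\}}:=p_k-\sum_{l\in N(k)}p_{kl}$. These
numbers are non-negative by \eqref{red}, and
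$$
w_\gamma=(-1)^{|\gamma|-1}\sum_{c\in\cP(V),\ c\supset\gamma}\lambda_c\,.
$$
Therefore
$$
\sum_{\gamma\bowtie\gamma'}w_\gamma w_{\gamma'}
=\sum_{c,c'\in\cP(V)}\lambda_c\lambda_{c'}\,\chi(c,c'),
\qquad
\chi(c,c'):=\sum_{\substack{\emptyset\neq\gamma\subset c,\
\emptyset\neq\gamma'\subset c'\\ \gamma\bowtie\gamma'}}
(-1)^{|\gamma|+|\gamma'|}.
$$
If $c$ and $c'$ do not touch, then $\chi(c,c')=0$. Suppose that they touch. If
both are singletons, then $\chi(c,c')=1$. If one is a singleton and the other is
an edge, then $\chi(c,c')$ is one less than the number of endpoints of the edge
that touch the singleton, so it is non-negative.

If both are edges, let $M$ be the $2\times2$ matrix, indexed by $c\times c'$,
whose entry at $(k,l)$ is $1$ if $k$ and $l$ are equal or adjacent, and $0$
otherwise. Then $M\neq0$, and
$$
\chi(c,c')=\#\{\text{non-zero entries}\}-\#\{\text{non-zero rows}\}
-\#\{\text{non-zero columns}\}+1.
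$$
This equals $1$ if all four entries are non-zero, $-1$ if $M$ is a permutation
matrix, and $0$ in all other cases. If $c$ and $c'$ intersect, then $M$ has at
least three non-zero entries. Hence $M$ is a permutation matrix exactly when $c$
and $c'$ are opposite. This proves \eqref{quad}, and with it \eqref{goal}.
\end{proof}

\section{Sharpness of the Inequalities}\label{secsharp}

The examples consist of two families of mutually exclusive events with the same
union. Each event of the first family is independent of all but one of the
events of the second.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $p:=\delta/n$. Let $(X,Y)$ be a random pair with
$\PP(X=0,\,Y=0)=1-\delta$ and, for $r,s\in\{1,\dots,n\}$,
$$
\PP(X=r,\,Y=s)=
\begin{cases}
p^2 & r\neq s,\\
p-(n-1)p^2 & r=s.
\end{cases}
$$
These numbers are non-negative, and each row and each column of this
$n\times n$ array adds up to $p$. Thus we have defined a probability
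distribution, and the $2n$ events
$$
A_r:=\{X=r\},\qquad A'_r:=\{Y=r\},\qquad r=1,\dots,n,
$$
all have probability $p$. Let $G$ consist of a complete graph on the $A_r$, a
complete graph on the $A'_r$, and the $n$ edges joining $A_r$ to $A'_r$.

We check that $G$ is a dependency graph. Let $J$ and $K$ be disjoint non-empty
sets of vertices with no edge between them. They cannot both meet the same one
of the two complete graphs. Hence, up to exchanging $J$ and $K$,
$$
J=\{A_r:r\in I\},\qquad K=\{A'_s:s\in I'\},
$$
and the edges $A_rA'_r$ force $I\cap I'=\emptyset$. For $r\in I$ and $s\in I'$
we therefore have $\PP(A_r\cap A'_s)=p^2=\PP(A_r)\PP(A'_s)$. The members of $J$
are mutually exclusive, so $J\cup\{\emptyset\}$ is closed under intersections,
and the same is true of $K\cup\{\emptyset\}$. It follows that the generated
$\sigma$-algebras are independent.

Every vertex has $n$ neighbors, so \eqref{delta} holds with equality. Clearly
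$\mu=2\delta$ and $P_0=1-\delta$. Only the edges $A_rA'_r$ contribute to
$\Delta$, and so $\Delta=n\big(p-(n-1)p^2\big)$. This is the value in
\eqref{exdata}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound is contained in Theorem~\ref{main}(a). For the lower bounds, we
use $\kappa(\delta)\geq(\mu+\ln P_0)/\Delta$ with the values \eqref{exdata}, and
let $n\to\infty$. For $0<\delta<1$ this gives
\begin{equation}\label{flower}
\kappa(\delta)\geq\frac{2\delta+\ln(1-\delta)}{\delta(1-\delta)}
=1+\frac\delta2+\frac1{1-\delta}
\Big(\frac{\delta^2}6-\sum_{k\geq3}\frac{\delta^k}{k+1}\Big).
\end{equation}
The series is at most $\delta^3/(4(1-\delta))$, which is less than $\delta^2/6$
when $\delta<2/5$. This proves \eqref{kappa}. At $\delta=1/2$ the right side of
\eqref{flower} equals $4(1-\ln2)$. The remaining assertions follow because
$\kappa$ is non-decreasing.
\end{proof}

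In the examples any two of the edges $A_rA'_r$ are opposite, and
$Q=\frac12(1-\frac1n)\Delta^2$. Thus $Q/(\frac12\delta\Delta)\to1$ as
$n\to\infty$ and $\delta\to0$, and the coefficient of $Q$ in \eqref{mainin} cannot be lowered
either.

The examples also give equality in a general bound that has no error term. For
$B\subset V$ and $k=1,2$, let
$$
\Xi_k(B):=\sum_T(-1)^{|T|}\,\PP\Big(\bigcap_{i\in T}A_i\Big),
$$
where $T$ runs over the subsets of $B$, including the empty set, for which every
component of the induced graph $G[T]$ has at most $k$ vertices. The
probabilities factor over these components. Hence $\Xi_1$ depends only on $G$
and the $p_i$, and $\Xi_2$ depends only on $G$, the $p_i$ and the $p_e$. Shearer
\cite{Sh} proved that $P_0\geq\Xi_1(V)$ whenever $\Xi_1(B)>0$ for all
$B\subset V$. The same hypothesis yields a bound in the other direction.

\begin{theorem}\label{shearer}
If $\Xi_1(B)>0$ for all $B\subset V$, then $P_0\leq\Xi_2(V)$.
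\end{theorem}

\begin{proof}
Let $i\in B$ and $C=B\setminus\{i\}$. Sorting the sets $T$ according to the
component that contains $i$, if there is one, we find
\begin{align*}
\Xi_1(B)&=\Xi_1(C)-p_i\,\Xi_1(C\setminus N(i)),\\
\Xi_2(B)&=\Xi_2(C)-p_i\,\Xi_2(C\setminus N(i))
+\sum_jp_{ij}\,\Xi_2(C\setminus N(ij)).
\end{align*}
The proof of \eqref{rec} used only the definition of a dependency graph.
Therefore $D:=\Xi_2-Z$ satisfies $D(\emptyset)=0$ and
\begin{equation}\label{Drec}
D(B)\geq D(C)-p_i\,D(C\setminus N(i))+\sum_jp_{ij}\,D(C\setminus N(ij)).
\end{equation}
Let $\rho:=D/\Xi_1$. We show by induction on $|B|$ that
$\rho(B)\geq\rho(B\setminus\{i\})$ for every $i\in B$. By the induction
hypothesis, $\rho$ is non-decreasing, and hence non-negative, on the subsets of
$C$. We may thus drop the last sum in \eqref{Drec} and use
$\rho(C\setminus N(i))\leq\rho(C)$ to get
$$
D(B)\geq\rho(C)\big(\Xi_1(C)-p_i\,\Xi_1(C\setminus N(i))\big)=\rho(C)\,\Xi_1(B).
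$$
This completes the induction. In particular, $\rho(V)\geq\rho(\emptyset)=0$.
\end{proof}

In the examples, $\Xi_1(B)\geq(1-\delta)^2-\delta^2/n$ for all $B$, so
Theorem~\ref{shearer} applies when $n$ is large. No three of the events occur
together. Hence $\Xi_2(V)$ contains all non-zero terms of the
inclusion--exclusion formula, and $P_0=\Xi_2(V)$.

\section{Related Results}

The inequality \eqref{janson} for random subsets is due to Janson, {\L}uczak and
Ruci\'nski \cite{JLR}. In the same setting one has
\begin{equation}\label{janson2}
P_0\leq\exp\Big(-\frac{\mu^2}{\mu+2\Delta}\Big),
\end{equation}
and Janson \cite{J1} extended this to the whole lower tail of the number of
events that occur. Boppana and Spencer \cite{BS} proved the variant
\begin{equation}\label{bs}
P_0\leq e^{\Delta/(1-\varepsilon)}\prod_{i\in V}(1-p_i),\qquad
\varepsilon:=\max_i p_i.
\end{equation}
Riordan and Warnke \cite{RW} carried the Janson inequalities over to arbitrary
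increasing events. All of these arguments rely on positive correlation, which
the mutually exclusive events of Section~\ref{secsharp} lack. The right side of
\eqref{bs} is at most $\exp(-\mu+\Delta/(1-\varepsilon))$, and
$\varepsilon=\delta/n$ in our examples. Taking $\delta=1/2$ and $n$ large, we see
that \eqref{bs} also fails for general dependency graphs.

Suen \cite{Su} found a bound that needs only a dependency graph, and Janson
\cite{J2} sharpened it to \eqref{suen} and to several related estimates. The
inequality \eqref{rec}, and its use in an induction over subfamilies, belong to
that circle of ideas. What we add in Section~\ref{secproof} is the lower bound
\eqref{lower} for the negative term, together with a comparison function that
retains the resulting gain. In the range $0<\delta\leq1/10$, the factor
$1+\delta/2+10\delta^2$ is always smaller than $e^{2\delta}$.

The first two sums in \eqref{Fdef} are the first two terms of the cluster
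expansion of $-\ln\Xi_2(B)$. The connection between dependency graphs and such
expansions is developed by Scott and Sokal \cite{SS}. For random subsets,
expansions of $\ln P_0$ in joint cumulants were obtained by Mousset, Noever,
Panagiotou and Samotij \cite{MNPS}. The idea of making adjacent events mutually
exclusive comes from Shearer's extremal construction \cite{Sh}, and the
induction on a ratio in the proof of Theorem~\ref{shearer} follows the proof of
his lower bound; see also \cite{SS}. Shearer's construction has $\Delta=0$ and
satisfies \eqref{janson}. In our examples it is the overlap along the matching
between the two complete graphs that produces the violation.

Two questions are not settled here. The first is the exact value of
$\kappa(\delta)$; we do not know whether equality holds in \eqref{flower} for
$\delta\leq1/2$. The second is whether \eqref{janson2} holds for all dependency
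graphs. Our examples satisfy it, because
$-\ln(1-\delta)\geq2\delta/(2-\delta)$.

\end{document}
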